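# Short proofs for abelian categories in dimension 2

Claude

*Autonomous unpublished manuscript*

## Abstract

Mathieu Dupont proved that 2-abelian groupoid enriched categories are additive and abelian, and that in an abelian groupoid enriched category an extension of chain complexes has a long exact sequence of homology. We derive these theorems from two elementary conditions on kernels and cokernels. One proposition on subquotients gives both the snake lemma and the self-duality of homology, without using products. One lemma on triangular matrices gives both biproducts and opposites. The coherence axioms for addition are then checked by setting all variables but one equal to zero.

# Introduction

## Abelian and 2-abelian Gpd-categories

Dupont's thesis [3] proposes two versions of the notion of abelian category for categories enriched in groupoids. The *2-abelian* ones are modelled on symmetric 2-groups. The *abelian* ones also include ordinary abelian categories. Its introduction states four theorems, whose letters we keep.

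**A Theorem.** *A 2-abelian Gpd-category is additive.*

**B Theorem.** *The discrete objects and the connected objects of a 2-abelian Gpd-category form equivalent abelian categories.*

**C Theorem.** *To an extension of chain complexes in an abelian Gpd-category corresponds a long exact sequence of homology.*

**D Theorem.** *A 2-abelian Gpd-category is abelian.*

The long proofs are those of A, C and D, and these are the ones we replace (Corollary 17, Theorem 13, Corollary 18). In C, "abelian" has the meaning of the main text of [3], so additivity is not assumed. For completeness we include B (Proposition 20), with essentially Dupont's argument.

Write $Kf$ and $Qf$ for the kernel and cokernel objects of $f$. After Proposition 4, the proofs of A, C and D use no exactness hypothesis other than the following two.

- **(F)** For every $f\colon A\to B$, the arrow $\operatorname{Coker}(\ker f)\to B$ has zero kernel, and the arrow $A\to\operatorname{Ker}(\operatorname{coker}f)$ has zero cokernel.
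- **(B)** If $Kf=0=Qf$, then $f$ is an equivalence.

Both occur in [3], where (F) is called Ker- and Coker-factorisability.

## Additivity

Following Peter Freyd [4], Dupont inverts two matrices, by separate computations with 2-arrows. We keep Freyd's matrices and invert both by one argument on cokernels. Most of Dupont's proof is devoted to the coherence of addition, which he obtains through internal symmetric monoids and bimonoids. David Gepner, Moritz Groth and Thomas Nikolaus [5, Proposition 2.3] have a brief argument for the corresponding fact in $\infty$-categories, but it rests on Lurie's theory of $\infty$-operads. As in these works, coherence comes here from the universal property of the coproduct. We need only the Yoneda lemma to extract it.

## Homology

The long exact sequence for symmetric 2-groups is due to Aurora del Río, Juan Martínez-Moreno and Enrico Vitale [2]. Hiroyuki Nakaoka [8] proved it for a class of 2-categories enriched in symmetric 2-groups in which every faithful arrow is a kernel. Under hypotheses of this kind, Germán Stefanich's embedding into a prestable $\infty$-category [10] is also available. Theorem C has weaker hypotheses.

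Dupont's proof passes through relative pullbacks, a cube lemma, three kernels lemmas, the short five lemma, the triangle and two-square lemmas, and two successive snake lemmas. We keep his final step, which is the classical one, and derive the snake lemma it needs directly from Proposition 8. That proposition is a form of Marco Grandis's subquotient axiom [6].

The relations between such properties, the self-duality of homology and the snake lemma are studied by George Peschke and Tim Van der Linden [9] in dimension 1. Elena Caviglia, Luca Mesiti and Van der Linden [1] study them in 2-categories, under different axioms.

## Warning

As in [3], limits are bilimits, squares are filled with 2-arrows, and $X=0$ means that $X$ is a zero object. Each statement is also used in dual form. Our proofs take only definitions and conventions from [3]. They use the following general facts.

- If the right one of two adjacent squares is a pullback, then the left one is a pullback if and only if the rectangle is.
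- Limits of diagrams are computed pointwise, and limits commute with limits.
- Pseudonatural transformations $\mathcal C(-,P)\to F$ and their modifications form a groupoid equivalent to $FP$ (Yoneda). A pseudonatural transformation whose components are equivalences is an equivalence.
- In a symmetric monoidal groupoid, an inverse up to isomorphism can be made to satisfy the triangle identities.

# 1. Kernels and cokernels

> *We recall the definitions and check that both kinds of categories satisfy (F) and (B).*

## 1.1 Generalities

We adopt the standing convention of [3] that $\mathcal C$ is a strictly described $\mathsf{Gpd}^*$-category. This is a 2-category with invertible 2-arrows and with zero arrows, such that $f0=0=0f$ and $\alpha0=1_0=0\alpha$. We assume that it has a zero object, kernels and cokernels.

The kernel $(Kf,k_f,\kappa_f)$ of $f\colon A\to B$ is the pullback of $0\to B$ along $f$. It represents the groupoid of pairs $(x\colon X\to A,\ \xi\colon fx\Rightarrow0)$, a morphism $(x,\xi)\to(x',\xi')$ being a 2-arrow $\chi\colon x\Rightarrow x'$ with $\xi'\circ f\chi=\xi$. We describe arrows into $Kf$ by such pairs. Thus $Kf=0$ if and only if each $\xi\colon fx\Rightarrow0$ is $f\chi$ for a unique $\chi\colon x\Rightarrow0$. Dupont then calls $f$ *fully 0-faithful*. The cokernel $(Qf,q_f,\zeta_f)$ is dual.

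A *sequence* $A\xrightarrow fB\xrightarrow gC$ always comes with a 2-arrow $\omega\colon gf\Rightarrow0$. It has two comparison arrows
$$t=(f,\omega)\colon A\to Kg,\qquad m\colon Qf\to C.$$
It is a *kernel sequence* if $t$ is an equivalence, a *cokernel sequence* if $m$ is, and an *extension* if both are. By the description of $Kg$,
$$\text{a 2-arrow } tx\Rightarrow0\text{ is a 2-arrow }\xi\colon fx\Rightarrow0\text{ with }g\xi=\omega x.\tag{1}$$
In particular, $Kf=0$ implies $Kt=0$.

For a single arrow $f$ we have comparisons $t_f\colon A\to K(q_f)$ and $m_f\colon Q(k_f)\to B$. Condition (F) says that $Km_f=0=Qt_f$.

**1 Lemma.** *For $A\xrightarrow uB\xrightarrow vC$, the induced arrow $K(vu)\to Kv$ is a pullback of $u$ along $k_v$, and $Ku\to K(vu)\to Kv$ is a kernel sequence.*

*Proof.* Apply the pasting law twice in
$$\begin{array}{ccccc}
Ku&\to&K(vu)&\to&A\\
\downarrow&&\downarrow&&\downarrow\\
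0&\to&Kv&\to&B\\
&&\downarrow&&\downarrow\\
&&0&\to&C.
\end{array}$$
∎

So if $Kv=0$, then $Ku\to K(vu)$ is an equivalence. If $K(vu)\to Kv$ is an equivalence, then $Ku=0$. We also see that pullbacks along kernels exist and that a pullback of a kernel is a kernel. By the same pasting law, parallel sides of any pullback have equivalent kernels.

## 1.2 The conditions (F) and (B)

An arrow $f$ is *normal faithful* if $t_f$ is an equivalence. It is a *0-monomorphism* if $Kt_f=0$; by (1), this is the definition of [3]. The duals are *normal cofaithful* arrows and *0-epimorphisms*.

**2 Definition** [3, Definition 165]. $\mathcal C$ is *abelian* if it has finite products and coproducts, and if the following conditions and their duals hold:

1. 0-monomorphisms are normal faithful;
2. 0-epimorphisms and arrows with zero cokernel are stable under pullback.

Put $\Omega X=K(0\to X)$ and $\Sigma X=Q(X\to0)$. Both $\mathcal C(X,\Omega Y)$ and $\mathcal C(\Sigma X,Y)$ are equivalent to the set of loops $0\Rightarrow0\colon X\to Y$. So $\Sigma\dashv\Omega$, with unit $\eta$ and counit $\varepsilon$. An object $D$ is *discrete* if each $\mathcal C(X,D)$ is equivalent to a set, and *connected* in the dual case. Thus $\Omega Y$ is discrete and $\Sigma X$ is connected.

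We use the form of the next definition that involves only kernels and cokernels.

**3 Definition** [3, Introduction and §4.1]. $\mathcal C$ is *2-Puppe-exact* if, for every $f$, the induced arrows
$$\bar w_f\colon Q(k_f)\to K(\eta q_f),\qquad w_f\colon Q(k_f\varepsilon)\to K(q_f)$$
are equivalences. It is *2-abelian* if it also has finite products and coproducts.

**4 Proposition.** *If $\mathcal C$ is 2-Puppe-exact or abelian, it satisfies (F) and (B).*

*Proof.* By duality, one half of (F) suffices.

*The 2-Puppe-exact case.* The kernel of $\eta q_f$ is fully faithful, because the codomain of $\eta q_f$ is discrete. Its composite with the equivalence $\bar w_f$ is $m_f$, so $Km_f=0$. If $Kf=0=Qf$, then $A\to Q(k_f)$ and $K(\eta q_f)\to B$ are equivalences, hence so is $f$.

*The abelian case.* Put $k=k_f$ and $e=q_k$, so that $f\cong m_fe$. If $\xi\colon kx\Rightarrow0$ satisfies $e\xi=\zeta_kx$, applying $m_f$ gives $f\xi=\kappa_fx$. So $\xi=k\chi$ for a unique $\chi$. Thus kernels are 0-monomorphisms, and dually cokernels are 0-epimorphisms.

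It follows that $t_k\colon Kf\to Ke$ is an equivalence, and so is its retraction $Ke\to K(m_fe)\simeq Kf$. By Lemma 1, the arrow $K(m_fe)\to Km_f$ is a pullback of $e$. It is therefore a 0-epimorphism, hence the cokernel of its kernel. That kernel is the equivalence $Ke\to K(m_fe)$, so $Km_f=0$.

Finally, if $Kf=0=Qf$, then $f$ is a 0-monomorphism, hence a kernel of $B\to0$, hence an equivalence. ∎

**From now on, $\mathcal C$ satisfies (F) and (B).**

**5 Lemma.**

1. *An arrow $f$ is a kernel if and only if $t_f$ is an equivalence, if and only if $Kt_f=0$.*
2. *If $Kf=0$, then $f$ is a kernel and is fully faithful.*
3. *If $f$ has a section up to isomorphism, then $f$ is the cokernel of its kernel.*

*Proof.* 1. The last two conditions are equivalent by (F) and (B), and imply the first. If $f=k_g$, then $K(q_f)\to K(m_gq_f)\simeq Kg$ is an equivalence by (F) and Lemma 1, and $t_f$ is a section of it.

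2. We have $Kt_f=0$, so we may identify $f$ with the kernel of $q_f$. For a loop $\lambda\colon0\Rightarrow0\colon X\to Qf$, the identity of $f(0,\lambda)=0$ lifts to a morphism $(0,\lambda)\to(0,1_0)$. Hence $\lambda=1_0$. So any two 2-arrows $q_fy\Rightarrow0$ agree, and every 2-arrow $y\Rightarrow y'$ is a morphism $(y,\xi)\to(y',\xi')$.

3. The arrow $m_f$ has a section and is fully faithful by 2, so it is an equivalence. ∎

# 2. Exact sequences and homology

> *We prove Theorem C. Neither products nor addition are used in this part.*

## 2.1 Exact sequences

The third condition below is the definition of [3, §3.2.1]. In it we suppress the canonical isomorphisms $f\cong k_gt$ and $g\cong mq_f$.

**6 Proposition.** *For a sequence $(f,\omega,g)$, the following are equivalent. A sequence satisfying them is called* exact.

1. $Qt=0$.
2. $Km=0$.
3. *Some $\theta\colon q_fk_g\Rightarrow0$ with $\theta t=\zeta_f$ and $m\theta=\kappa_g$ makes $k_g$ a kernel of $q_f$.*

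*Proof.* If $Qt=0$, then $Qf\to Q(k_g)$ is an equivalence by the dual of Lemma 1. It identifies $m$ with $m_g$, so $Km=0$ by (F). The converse is dual.

If $Km=0$, there is a unique $\theta$ with $m\theta=\kappa_g$, and it makes $k_g$ a kernel of $q_f$ by Lemma 1. The 2-arrows $\theta t$ and $\zeta_f$ agree, since $m$ sends both to $\omega$. Conversely, 3 identifies $t$ with $t_f$, so $Qt=0$ by (F). ∎

In particular, kernel sequences and cokernel sequences are exact.

**7 Lemma.** *Consider a square*
$$\begin{array}{ccc}W&\to&B\\ \downarrow&&\downarrow\\ D&\to&C.\end{array}$$

1. *If it is a pullback, a sequence $A\to W\to D$ is exact if and only if the pasted sequence $A\to B\to C$ is exact.*
2. *If it is a pushout, a sequence $D\to C\to C'$ is exact if and only if the pasted sequence $W\to B\to C'$ is exact.*

*Proof.* In 1, the equivalence $K(W\to D)\simeq K(B\to C)$ identifies the two arrows $t$. Point 2 is dual. ∎

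## 2.2 Subquotients

Let $(f,\omega,g)$ be a sequence $A\to B\to C$ and let $c\colon C\to C'$ be any arrow. Put $W=K(cg)$, which is $B\times_CKc$. There is an induced sequence
$$A\xrightarrow{\ j\ }W\xrightarrow{\ p\ }Kc,\qquad j=(f,c\omega),\quad p(x,\xi)=(gx,\xi),\tag{2}$$
whose 2-arrow $pj\Rightarrow0$ is given by $\omega$.

**8 Proposition.** *If $(f,\omega,g)$ is a cokernel sequence, then so is (2), and the pullback square defining $W$ is a pushout.*

*Proof.* Let $u\colon Qj\to Kc$ be the comparison arrow. By Lemma 7.1 the sequence (2) is exact, so $Ku=0$. In the diagram
$$\begin{array}{ccccc}
A&\xrightarrow{\,j\,}&W&\longrightarrow&B\\
\downarrow&&\downarrow&&\downarrow{\scriptstyle g}\\
0&\longrightarrow&Qj&\xrightarrow{k_cu}&C
\end{array}$$
the left square and the rectangle are pushouts, hence so is the right square. The kernel sequence $W\to B\to C'$ is exact. By Lemma 7.2, so is $Qj\to C\to C'$, with the 2-arrow $\kappa_cu$. Its arrow $t$ is $u$, so $Qu=0$. By (B), $u$ is an equivalence, which gives both assertions. ∎

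**9 Corollary.** *Let $g'$ be the pullback of $g$ along a kernel. If $g$ is a cokernel, then so is $g'$, and $Qg'\simeq Qg$. In particular, $Qg=0$ implies $Qg'=0$.*

*Proof.* Apply Proposition 8; parallel sides of a pushout have equivalent cokernels. If $Qg=0$, then $g$ is a cokernel by the dual of Lemma 5.2. ∎

**10 Lemma.** *Let $A\xrightarrow fB\xrightarrow gC$ be exact.*

1. *For every kernel $n\colon B'\to B$, the induced sequence $A\times_BB'\to B'\to C$ is exact.*
2. *For every cokernel $B\to B'$, the induced sequence $A\to B'\to C\sqcup_BB'$ is exact.*

*Proof.* The arrow $K(gn)\to Kg$ is a pullback of $n$, hence a kernel. By pasting, the comparison $A\times_BB'\to K(gn)$ is the pullback of $t$ along it. So its cokernel is zero by Corollary 9. Point 2 is dual. ∎

## 2.3 Snake lemma

The connecting arrow is constructed from the usual pullback [7, VIII.4].

**11 Proposition.** *Let $a\to b\to c$ be a sequence in the $\mathsf{Gpd}^*$-category of arrows of $\mathcal C$, that is, a diagram*
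$$\begin{array}{ccccc}
A&\xrightarrow{\,f\,}&B&\xrightarrow{\,g\,}&C\\
{\scriptstyle a}\downarrow&&{\scriptstyle b}\downarrow&&\downarrow{\scriptstyle c}\\
A'&\xrightarrow{f'}&B'&\xrightarrow{g'}&C'
\end{array}$$
*with 2-arrows $\omega,\omega'$ for the rows, $\varphi\colon bf\Rightarrow f'a$ and $\psi\colon g'b\Rightarrow cg$, such that*
$$\omega'a\circ g'\varphi=c\omega\circ\psi f.\tag{3}$$
*Suppose that the upper row is a cokernel sequence and the lower row a kernel sequence. Then there are an arrow $d$ and 2-arrows $\delta\colon d\bar g\Rightarrow0$ and $\delta'\colon\bar f'd\Rightarrow0$ such that*
$$Ka\xrightarrow{\bar f}Kb\xrightarrow{\bar g}Kc\xrightarrow{d}Qa\xrightarrow{\bar f'}Qb\xrightarrow{\bar g'}Qc$$
*is exact, the other arrows and 2-arrows being the induced ones.*

*Proof.* Identify $A'$ with $Kg'$.

*Exactness at $Kb$ and $Qb$.* The kernel of $b\to c$ is the induced arrow $n\colon Kg\to A'$, and the comparison $a\to n$ has components $t\colon A\to Kg$ and $1_{A'}$. Since kernels commute with kernels, the comparison $Ka\to K\bar g$ is the induced arrow $K(nt)\to Kn$. By Lemma 1, this is a pullback of $t$ along a kernel. As $Qt=0$, its cokernel is zero by Corollary 9. Exactness at $Qb$ is dual.

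*Construction of $d$.* Take $W$, $j$, $p$ as in (2). Then $Kc\simeq Qj$ by Proposition 8. Define
$$v\colon W\to A',\qquad v(x,\xi)=(bx,\ \xi\circ\psi x).$$
Since $\psi$ identifies $W$ with $K(g'b)$, the arrow $v$ is the pullback of $b$ along $f'$. Equation (3) says that $\varphi$ is an isomorphism $vj\cong a$. The dual of Lemma 1, applied to $j$ and $v$, gives a cokernel sequence
$$Kc\xrightarrow{\ d\ }Qa\xrightarrow{\ s\ }Qv,\tag{4}$$
in which $d$ is the pushout of $v$ along $p$.

*Exactness at $Kc$.* As $v$ is a pullback of $b$, its kernel is the arrow $Kb\to W$ sending $(x,\beta)$ to $(x,\ g'\beta\circ\psi^{-1}x)$. The composite of this arrow with $p$ is $\bar g$. Apply Lemma 10.2 to the kernel sequence $Kb\to W\to A'$ and the cokernel $p$. It yields an exact sequence $(\bar g,\delta,d)$.

*Exactness at $Qa$.* Apply Lemma 10.1 to the cokernel sequence $B\to B'\to Qb$ and the kernel $f'$. It shows that $W\to A'\to Qb$ is exact. So the arrow $l\colon Qv\to Qb$ induced by the pullback square has zero kernel. Pasting that square with $vj\cong a$ gives back $\varphi$, so $ls\cong\bar f'$. Composing the 2-arrow of (4) with $l$ gives a sequence $(d,\delta',\bar f')$ whose arrow $m$ is $l$. It is therefore exact. ∎

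## 2.4 Chain complexes and the long sequence

A *chain complex* consists of arrows $a_n\colon A_n\to A_{n+1}$ and 2-arrows $\alpha_n\colon a_{n+1}a_n\Rightarrow0$ with $a_{n+2}\alpha_n=\alpha_{n+1}a_n$. Morphisms and 2-morphisms are given degreewise, compatibly with these data. An *extension* of complexes is a sequence of complexes which is an extension in each degree [3, §3.4].

Let $z_n\colon Z_n\to A_n$ be the kernel of $(a_n,\alpha_n)\colon A_n\to Ka_{n+1}$. By (1), $Z_n$ represents the pairs
$$(x,\ \xi\colon a_nx\Rightarrow0)\quad\text{with}\quad a_{n+1}\xi=\alpha_nx.$$
This is the *relative kernel* of $(a_n,\alpha_n)$. The pair $(a_n,\alpha_n)$ also defines an arrow $\hat a_n\colon A_n\to Z_{n+1}$, and the 2-arrows $\hat a_nx\Rightarrow0$ are exactly the above $\xi$. So we have a kernel sequence
$$Z_n\xrightarrow{z_n}A_n\xrightarrow{\hat a_n}Z_{n+1}.\tag{5}$$

Dually, the *relative cokernel* $y_n\colon A_n\to Y_n$ is universal among the pairs $(y,\ \upsilon\colon ya_{n-1}\Rightarrow0)$ with $\upsilon a_{n-2}=y\alpha_{n-2}$. The pair $(a_n,\alpha_{n-1})$ defines $\check a_n\colon Y_n\to A_{n+1}$, and $y_n$ is a cokernel of $\check a_{n-1}$.

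The 2-arrow $\alpha_{n-1}$ lifts to $\hat\alpha_{n-1}\colon\hat a_na_{n-1}\Rightarrow0$. We have $\hat\alpha_{n-1}a_{n-2}=\hat a_n\alpha_{n-2}$, as we see by applying the faithful arrow $z_{n+1}$. So $(\hat a_n,\hat\alpha_{n-1})$ defines
$$h_n\colon Y_n\to Z_{n+1},\qquad\text{with}\quad h_ny_n\cong\hat a_n,\quad z_{n+1}h_n\cong\check a_n.$$

By the universal properties of $Y_{n-1}$ and $Z_{n+1}$, the object $Qh_{n-1}$ is the relative cokernel of $\hat a_{n-1}$, and $Kh_n$ is the relative kernel of $\check a_n$. These are the two descriptions of the *homology* $H_n$ in [3, §3.4.1].

**12 Proposition.** *There is an equivalence $Qh_{n-1}\simeq Kh_n$, pseudonatural in the complex.*

*Proof.* The dual of Proposition 8, applied to (5) and to $h_{n-1}$, gives a kernel sequence
$$Qh_{n-1}\longrightarrow Q(z_nh_{n-1})\longrightarrow Z_{n+1}.$$
Its middle term is $Q\check a_{n-1}\simeq Y_n$. Its second arrow is defined by $\hat a_n$ together with the 2-arrow of (5) evaluated at $h_{n-1}y_{n-1}\cong(a_{n-1},\alpha_{n-1})$. That 2-arrow is $\hat\alpha_{n-1}$, so the second arrow is $h_n$. All the arrows involved are induced by universal properties, so the equivalence is pseudonatural. ∎

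**13 Theorem.** *Let $(f,\omega,g)$ be an extension $A_\bullet\to B_\bullet\to C_\bullet$ of chain complexes in $\mathcal C$. There are arrows $d_n$ and 2-arrows $\delta_n,\delta'_n$ such that*
$$\cdots\to H_nA_\bullet\xrightarrow{H_nf}H_nB_\bullet\xrightarrow{H_ng}H_nC_\bullet\xrightarrow{d_n}H_{n+1}A_\bullet\xrightarrow{H_{n+1}f}H_{n+1}B_\bullet\to\cdots,$$
*with the 2-arrows $H_n\omega$, $\delta_n$, $\delta'_n$, is exact at every point.*

*Proof.* The arrows $h_n$ give a diagram as in Proposition 11:
$$\begin{array}{ccccc}
Y_nA_\bullet&\to&Y_nB_\bullet&\to&Y_nC_\bullet\\
\downarrow&&\downarrow&&\downarrow\\
Z_{n+1}A_\bullet&\to&Z_{n+1}B_\bullet&\to&Z_{n+1}C_\bullet.
\end{array}$$
The lower row is a kernel sequence, because $Z_{n+1}$ is an iterated kernel and kernels commute with kernels. Dually, the upper row is a cokernel sequence. By Proposition 12, the kernels of the columns are the $H_n$ and their cokernels are the $H_{n+1}$, compatibly with the induced arrows and 2-arrows. Apply Proposition 11 for each $n$. ∎

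With Proposition 4, this proves Theorem C. It also gives the long exact sequence in every 2-Puppe-exact $\mathsf{Gpd}^*$-category.

# 3. Additivity and regularity

> *In this part $\mathcal C$ also has finite products and coproducts. Sections 3.1 and 3.2, which prove Theorem A, are independent of Part 2.*

## 3.1 Triangular matrices

**14 Lemma.** *For every $f\colon B\to A$, the arrow*
$$w=\begin{pmatrix}1&f\\0&1\end{pmatrix}\colon A\sqcup B\longrightarrow A\times B$$
*is an equivalence.*

*Proof.* Write $\iota_1,\iota_2$ for the injections and $p_1,p_2$ for the projections. By the universal properties, $(0\ 1)\colon A\sqcup B\to B$ is a cokernel of $\iota_1$, and $w\iota_1\cong(1,0)$ is a kernel of $p_2$. Since $p_2$ has a section, it is a cokernel of $w\iota_1$ by Lemma 5.3.

The induced arrow $Q\iota_1\to Q(w\iota_1)$ is thus an arrow $u\colon B\to B$ with $u\,(0\ 1)\cong p_2w$. Composing with $\iota_2$ gives $u\cong1$. So $Qw=0$ by the dual of Lemma 1.

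In the dual of $\mathcal C$, the arrow $w$ has the same form with $A$ and $B$ exchanged. So $Kw=0$ as well, and (B) applies. ∎

The case $f=0$ shows that $\mathcal C$ has finite biproducts.

## 3.2 Addition

An *$n$-ary operation* from $B$ to $C$ is a pseudonatural transformation $\mathcal C(-,B)^n\to\mathcal C(-,C)$. With the modifications, these form a groupoid $\mathrm{Op}_n(B,C)$. To restrict to an *axis* is to set all variables but one equal to $0$.

**15 Lemma.** *For $n\geq0$, restriction to the axes is an equivalence $\mathrm{Op}_n(B,C)\to\mathrm{Op}_1(B,C)^n$.*

*Proof.* By Yoneda, this is the functor $\mathcal C(B^n,C)\to\mathcal C(B,C)^n$ of composition with the $n$ injections of $B$ into $B^n$. These form a coproduct. ∎

So *parallel modifications which agree on the axes are equal*. For $n=0$, there is exactly one modification between any two operations.

We now recall the structure to be built [3, §5.1.3]. We call $\mathcal C$ *presemiadditive* if each $\mathcal C(X,B)$ has a symmetric monoidal structure $(+,0,\alpha,\gamma)$, and if there are coherent distributivity 2-arrows
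$$\varphi^h_{x,y}\colon hx+hy\Rightarrow h(x+y),\qquad \psi^{x,y}_g\colon xg+yg\Rightarrow(x+y)g,$$
natural in all variables. All our unit constraints will be identities. In that case the coherence axioms read as follows, where $\bar\gamma$ is the composite of $\alpha$'s and one $\gamma$ that exchanges the middle terms of a sum of four.

- (a) $(h\circ-,\varphi^h)$ is a symmetric monoidal functor.
- (b) $(-\circ g,\psi_g)$ is a symmetric monoidal functor.
- (c) $\varphi^0=1$, $\psi_0=1$, and
$$\varphi^{h+h'}_{x,y}\circ\bigl(\psi^{h,h'}_x+\psi^{h,h'}_y\bigr)=\psi^{h,h'}_{x+y}\circ\bigl(\varphi^h_{x,y}+\varphi^{h'}_{x,y}\bigr)\circ\bar\gamma.$$
- (d) $\varphi^{h'h}_{x,y}=h'\varphi^h_{x,y}\circ\varphi^{h'}_{hx,hy}$.
- (e) $\varphi^h_{x,y}g\circ\psi^{hx,hy}_g=h\psi^{x,y}_g\circ\varphi^h_{xg,yg}$.
- (f) $\psi^{x,y}_{gg'}=\psi^{x,y}_gg'\circ\psi^{xg,yg}_{g'}$.
- (g) $\varphi^1=1$ and $\psi_1=1$.

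We call $\mathcal C$ *additive* if, moreover, it has finite biproducts and every arrow has an opposite up to isomorphism.

**16 Proposition.** *$\mathcal C$ is presemiadditive.*

*Proof.* *The sum.* For each $B$, Lemma 15 gives a binary operation $F$ on $B$ with modifications $\rho_x\colon F(x,0)\Rightarrow x$ and $\lambda_x\colon F(0,x)\Rightarrow x$. The case $n=0$ gives $\rho_0=\lambda_0$. We can therefore transport $F$ along the family of isomorphisms which is $\rho_x$ at $(x,0)$, $\lambda_x$ at $(0,x)$, and the identity elsewhere. We get an operation $+$ such that
$$x+0=x=0+x$$
are equalities of operations.

Let $\psi$ be the pseudonaturality constraint of $+$. It is natural and satisfies (f) and $\psi_1=1$ by definition. It is the identity when $x$ or $y$ is $0$. Taking $g=g'=0$ in (f) gives $\psi_0=1$.

*The other constraints.* In each of
$$\alpha\colon(x+y)+z\Rightarrow x+(y+z),\qquad\gamma\colon x+y\Rightarrow y+x,\qquad\varphi^h\colon hx+hy\Rightarrow h(x+y),$$
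the source and the target have the same restrictions to the axes. Define these to be the unique modifications which are identities on the axes. Then $\alpha$ is the identity as soon as one of its arguments is $0$, by Lemma 15 applied to the other two. This includes the triangle axiom.

*The axioms.* That $\alpha$ and $\gamma$ are modifications gives (b), and that $\varphi^h$ is one gives (e). Each remaining condition equates two modifications in the variables $x,y,\dots$, so we check it on an axis.

- In the pentagon, the hexagon, $\gamma\gamma=1$, (a), (d), $\varphi^1=1$ and $\varphi^0=1$, each occurrence of $\alpha$, $\gamma$ or $\varphi$ then has at most one non-zero argument. Both sides are identities.
- Naturality of $\varphi$ for $\beta\colon h\Rightarrow h'$ is the equation $\beta(x+y)\circ\varphi^h=\varphi^{h'}\circ(\beta x+\beta y)$. For $y=0$ both sides are $\beta x$, and for $x=0$ both are $\beta y$.
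- In the last equation of (c), put $y=0$. Then $\psi_y$ and the $\varphi$'s are identities. So is $\bar\gamma$, because each of its factors has a zero argument. Both sides are $\psi^{h,h'}_x$. For $x=0$, both sides are $\psi^{h,h'}_y$ in the same way. ∎

**17 Corollary.** *$\mathcal C$ is additive.*

*Proof.* By Yoneda, $(x,y)\mapsto(x+y,y)$ is composition with an arrow $B\times B\to B\times B$. Its matrix is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so it is an equivalence by Lemma 14. For each $y\colon X\to B$, the pair $(0,y)$ is therefore in its essential image. This gives $x$ with $x+y\cong0$. ∎

With Proposition 4, this proves Theorem A.

## 3.3 Regularity

**18 Corollary.** *$\mathcal C$ is abelian.*

*Proof.* The first condition of Definition 2 is Lemma 5.1. By its dual, the 0-epimorphisms are the cokernels, and these include the arrows with zero cokernel. So it suffices to show that any pullback $g'$ of a cokernel $g\colon B\to C$ is a cokernel with $Qg'\simeq Qg$.

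Factor an arrow $h\colon D\to C$ as
$$D\xrightarrow{(1,h)}D\times C\xrightarrow{p_2}C.$$
The pullback of $g$ along $p_2$ is $1\times g$. By Lemma 14 this is equivalent to $1\sqcup g$, which is a pushout of $g$. So $1\times g$ is a cokernel, and $Q(1\times g)\simeq Qg$. The arrow $(1,h)$ has a retraction, so it is a kernel by the dual of Lemma 5.3. Corollary 9 now gives the claim. The dual conditions follow by duality. ∎

With Proposition 4, this proves Theorem D.

**19 Remark.** Dupont leaves open whether his abelian Gpd-categories are additive [3, §3.2.5]. They are, by Proposition 4 and Corollary 17. He also asks whether Puppe-exactness, with finite products and coproducts, implies additivity and regularity. Since he shows that Puppe-exact $\mathsf{Gpd}^*$-categories satisfy (F) and (B) [3, §§3.2.3–3.2.4], Corollaries 17 and 18 answer this positively too.

## 3.4 Discrete and connected objects

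The following argument is that of [3, §4.2].

**20 Proposition.** *If $\mathcal C$ is 2-abelian, its discrete objects form an abelian category $\mathsf{Dis}(\mathcal C)$, equivalent to the category of connected objects.*

*Proof.* For $f\colon X\to0$, the equivalence $w_f$ shows that $\eta\colon X\to\Omega\Sigma X$ is a cokernel of $\varepsilon\colon\Sigma\Omega X\to X$. If $X$ is discrete, then $\Omega X=0$, so $\eta$ is an equivalence. Dually, $\varepsilon$ is an equivalence at connected objects. Hence $\Sigma\dashv\Omega$ restricts to the required equivalence.

For discrete $D$, the groupoid $\mathcal C(\Sigma\Omega X,D)$ is trivial. So $\eta$ is a reflection of $X$ into $\mathsf{Dis}(\mathcal C)$. This category is closed under finite products and kernels, and is additive by Corollary 17. In it, the cokernel of $f$ is $\eta q_f$.

For $f$ in $\mathsf{Dis}(\mathcal C)$, the equivalence $\bar w_f\colon Q(k_f)\to K(\eta q_f)$ has a discrete codomain, hence a discrete domain. It is thus the canonical arrow from the coimage of $f$ to its image in $\mathsf{Dis}(\mathcal C)$, which is therefore abelian. ∎
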